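\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\i{{\sqrt{-1}}}
\def\k{{\bm{k}}}
\def\A{\mathscr{A}}
\def\G{\mathscr{G}}
\def\H{\mathscr{H}}
\def\K{\mathscr{K}}
\def\L{\mathscr{L}}
\def\O{\mathscr{O}}
\def\IQ{\mathscr{Q}}
\def\bt{{\bm{\theta}}}
\def\fs{\mathfrak{s}}
\def\gr{\mathrm{gr}}
\def\Gr{\mathrm{Gr}}
\def\Crit{\mathrm{Crit}}
\def\Be{\mathrm{Be}}
\def\dR{\mathrm{dR}}
\def\DR{\mathrm{DR}}
\def\mg{\mathrm{mod}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
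\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Stokes filtered quasi-local systems and Hankel contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shamoto's theorem that the Betti homology of
$e^{-f/\lambda}g^{\mu/\lambda}$, for a good pair $(f,g)$ on a compact
Riemann surface, is a good Stokes filtered quasi-local system.
The proof uses paths which do not depend on $\mu$, and no duality theorem.
It splits the filtered sheaf, on bands covering the torus, into rank one
pieces given by the Gaussian integral and the gamma function.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of P.~Deligne and B.~Malgrange (see \cite{DMR}, \cite{Sabbah}),
the Stokes phenomenon of a differential equation has been encoded by
filtering its local system of solutions according to growth.
Y.~Shamoto \cite{Sh} carried this idea over to certain differential-difference
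modules in two variables, and called the resulting objects
\textit{Stokes filtered quasi-local systems}.
His main theorem produces such an object from two meromorphic functions
on a compact Riemann surface. Our aim is to give a simpler proof of it.

We state the theorem in \S\ref{intro thm}, describe the proof in
\S\ref{intro proof}, and indicate the origin of the tools in \S\ref{intro work}.

\subsection{Main theorem}\label{intro thm}
Let $f$ and $g$ be meromorphic functions on a compact Riemann surface $X$.
Let $P$ be the set of poles of $f$, and $E$ the set of zeros and poles of $g$
outside $P$. Consider the multivalued function
\[F\coloneqq f-\mu\log g,\]
and write $(\lambda,\mu)=(uv,v)$.
The homology of the local system generated by $e^{-F/\lambda}$ defines a sheaf
$\L^\Be$ on the torus $T$ of directions $(\arg u,\arg v)$.
Its sections can be regarded as de Rham classes, and their growth as
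$(u,v)\to(0,0)$ defines a filtration $\L^\Be_{\leqslant}$.

\begin{theorem}[{\cite[\S5.3]{Sh}}; see Theorem \ref{main}]
For a good pair $(f,g)$, the filtered sheaf $(\L^\Be,\L^\Be_\leqslant)$ is a good
Stokes filtered quasi-local system. Its exponential factor consists of the
critical values of $-F/\lambda$.
\end{theorem}

\subsection{Outline of the proof}\label{intro proof}
The difficulty is that, as $\mu\to0$, a critical point of $F$ runs into
each point of $E$. The proof in \cite[\S\S5.4--5.8]{Sh} follows the critical
points with families of descent paths. These are built from the trajectories
of $dF$ near $P$, $E$ and the critical points of $f$, and are used in the saddle
point method. To pass from these integrals to the filtration, and to see that
the paths give a basis, that proof uses de Rham and Betti duality and
their compatibility with periods \cite[\S\S3.5--3.10, \S4]{Sh}.

We avoid both the moving paths and the duality theory, as follows.
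\begin{enumerate}
\item The Betti group is a relative cohomology group. Evaluation on fixed paths
$\delta_p$ gives coordinates on it. The paths are the thimbles of $f$ and Hankel
contours around the points of $E$. The coordinates of a de Rham class $[\omega]$
are the integrals $\int_{\delta_p}e^{F/\lambda}\omega$ (\S\ref{Betti}).
\item Since $\mu$ is small, only a fixed disc around $p$ contributes to such an
integral. There a change of variable turns $F$ into $A-t^2$ or
$A-t-n\mu\log t$. Integrating the Taylor series of $\omega$ term by term, we find
that the period matrix is an explicit diagonal matrix times a matrix which tends
to the identity (Theorem \ref{periods}).
\item Hence $(\L^\Be,\L^\Be_\leqslant)$ is, on bands covering $T$, a direct sum of
rank one sheaves of functions. For these the axioms can be read off
(Proposition \ref{criterion}).
\end{enumerate}
The collision of a critical point with $E$ is then handled by
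Stirling's formula. We take definitions from \cite{Sh}, and recall them, but
use none of its results. Besides textbook facts, we use only the
standard formula \eqref{push}, which is needed to define the filtration.

\subsection{Earlier work}\label{intro work}
Lifting parallel rays to obtain cycles is classical (see \cite{Pham}, and
\cite{BE} for rapid decay homology). The lifted rays also occur in
\cite[\S5.5]{Sh}, as guides for the moving paths, and our rank one sheaves are
modeled on the gamma function example of that paper.
The standard form $t-\mu\log t$, and Laplace and loop integral expansions which
are uniform in the exponent of $t$, are taken from N.~M.~Temme
\cite{Temme1}, \cite{Temme2}. We need the leading term for every direction of
$\mu/\lambda$, and prove it by the familiar device of cutting a series at an
index of order $1/|\lambda|$.

Later work treats difference modules in one variable \cite{Sh2}, \cite{Sh3},
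and exponential integrals of a fixed closed one-form \cite{KS}, \cite{Sh4}.
In the present theorem the one-form $dF$ degenerates, and we know of no
proof other than the original one.

\subsection{Notations}
We fix a subfield $\k\subset\C$ and put $q\coloneqq e^{2\pi\i/u}$ and
$\Lambda\coloneqq\k[q^{\pm1}]$. Let $B^*=(\C^*)^2$ have coordinates $(u,v)$, and
let $T=(\R/2\pi\Z)^2$. A \textit{sector at} $\bt=(\theta_u,\theta_v)\in T$ is a set
\[\{(u,v)\in B^*\mid
|u|,\ |v|,\ |\arg u-\theta_u|,\ |\arg v-\theta_v|<\epsilon\}.\]
A sheaf on $B^*$ has a \textit{boundary sheaf} on $T$, whose germs at $\bt$ are
sections over arbitrarily small sectors at $\bt$.
Once $\bt$ is fixed, limits and the symbols $O$, $o$ refer to $(u,v)\to(0,0)$
in a sufficiently small sector at $\bt$. The letter $C$ denotes positive
constants. A \textit{band} is a set
\[V^\phi\coloneqq\{\bt\in T\mid\cos(\theta_u+\theta_v-\phi)>0\}\qquad(\phi\in\R).\]

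\section{Stokes filtered quasi-local systems}

\subsection{The sheaf of exponents}
Let $\widetilde{\O}$ be the boundary sheaf of $\O_{B^*}$, and let
$\A\subset\widetilde{\O}$ consist of the germs which are $O(|uv|^{-N})$ for some $N$.
Let $\IQ\subset\widetilde{\O}$ be the union of the subsheaves of sets
\[\Phi_{n,h}\coloneqq
\left[u^{-1}\left(n\log v+\frac{h(v)}{v}+2\pi\i\Z\right)\right]
\qquad(n\in\Z,\ h\in\O_{\C,0}).\]
(In \cite{Sh} one divides by the bounded germs of this form, but these are zero.)
A finite union $\Phi=\bigsqcup_j\Phi_j$ with $\Phi_j=\Phi_{n_j,h_j}$ is
\textit{good} if the pairs $(n_j,h_j(0))$ are distinct.
For $\psi,\varphi\in\IQ_\bt$, write $\psi\leqslant\varphi$ if
$e^{\psi-\varphi}\in\A_\bt$, and $\psi<\varphi$ if moreover $\psi\neq\varphi$.
We abbreviate $\psi[k]\coloneqq\psi+2\pi\i k/u$, so that $e^{\psi[k]}=q^ke^\psi$.

\begin{lemma}\label{order}
Let $\chi\in\IQ_\bt$ and $a=\sum_k a_kq^k\in\Lambda$. Then $ae^\chi\in\A_\bt$
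if and only if $\Re\chi[k]\leq0$ on a sector at $\bt$ for every $k$ with $a_k\neq0$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, take a sector on which
$|ae^\chi|\leq C|uv|^{-N}$, and a point $(u,v)$ of it with $u\notin\R$.
The value of $ae^\chi$ at $(u/x,v)$ is $\sum_ka_k\exp(x\,\chi[k](u,v))$, and it grows at
most polynomially as $x\to+\infty$. The numbers $\Re\chi[k](u,v)$ are distinct, so
those with $a_k\neq0$ are non-positive. The case $u\in\R$ follows by continuity.
\end{proof}

In particular, $\psi\leqslant\varphi$ means that $\Re(\psi-\varphi)\leq0$ on a
sector. If $\psi<\varphi$, this inequality is strict by the open mapping theorem.

\subsection{Stokes filtrations}
We recall the definitions of \cite[\S\S2.2--2.3]{Sh}. Divide $T$ into the circles
$T_{\R_\pm}=\{e^{-\i\theta_u}=\pm1\}$ and the annuli
$T_\pm=\{\pm\Im e^{-\i\theta_u}>0\}$.
A sheaf $\L$ of $\Lambda$-modules on $T$ is a \textit{quasi-local system} if its
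restrictions to these strata are local systems of free modules of the same
finite rank, and restriction between non-empty connected open sets is injective.
Continuation of the germs on $T_{\R_\pm}$ gives a local system
$\L^\pm\subset\L$ on $T\setminus T_{\R_\mp}$.
One calls $\L$ \textit{saturated} if $\L=\L^++\L^-$ as sheaves on $T_+\cup T_-$,
and \textit{$\pm$saturated} if $\L=\L^\pm$ there.

Let $\tau$ be the projection of the \'etale space of $\IQ$ to $T$.
A \textit{pre-Stokes filtration} is a subsheaf of $\k$-vector spaces
$\L_\leqslant\subset\tau^{-1}\L$ whose stalks
$\L_{\leqslant\varphi}\subset\L_\bt$ $(\varphi\in\IQ_\bt)$ increase with $\varphi$
and satisfy $q\L_{\leqslant\varphi}=\L_{\leqslant\varphi[1]}$.
Its quotient sheaf $\gr\L$ has stalks
$\gr_\varphi\L=\L_{\leqslant\varphi}/\sum_{\psi<\varphi}\L_{\leqslant\psi}$.
The support of $\gr\L$ is the \textit{exponential factor}.
For a local section $\varphi$ of $\IQ$ we regard $\L_{\leqslant\varphi}$ as a subsheaf
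of $\L$. The coarse graded parts are given on contractible open sets by
\[\Gr_{\Phi_j}\L\coloneqq
\sum_{\varphi}\L_{\leqslant\varphi}\Big/\bigcap_{\varphi}\L_{\leqslant\varphi},\]
where $\varphi$ runs over the sections of $\Phi_j$.

\begin{definition}
A saturated quasi-local system with a pre-Stokes filtration is a
\textit{good Stokes filtered quasi-local system} if its exponential factor is a
good union $\Phi=\bigsqcup_j\Phi_j$ and the following hold.
\begin{enumerate}
\item[(S1)] $\gr\L$ is a local system on $\Phi$.
\item[(S2)] For each $\bt$ there is an isomorphism
$\bigoplus_{\varphi\in\IQ_\bt}\gr_\varphi\L\to\L_\bt$ of $\Lambda$-modules which
sends every class in $\gr_\varphi\L$ to a representative in $\L_{\leqslant\varphi}$.
If $\bt\notin T_{\R_\mp}$, there is also such an isomorphism onto $\L^\pm_\bt$.
\item[(S3)] $\Gr_{\Phi_j}\L$ is a quasi-local system, which is $\pm$saturated if
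$\pm n_j\geq0$.
\end{enumerate}
\end{definition}

\subsection{Sums of rank one sheaves}
For $n\in\Z$, let $T(n)\coloneqq\{\bt\mid ne^{-\i\theta_u}\in\R_{<0}\}$.
This is $T_{\R_-}$, $\emptyset$ or $T_{\R_+}$ according as $n>0$, $n=0$ or $n<0$.
Let $\Lambda_n$ be the subsheaf of the constant sheaf $\Lambda$ on $T$ with stalk
$(1-q^n)\Lambda$ on $T(n)$ and $\Lambda$ elsewhere. It is a quasi-local system, and
\begin{equation}\label{pm}
\Lambda_n^\pm=\Lambda\quad(\pm n\geq0),\qquad
\Lambda_n^\pm=(1-q^n)\Lambda\quad(\pm n<0).
\end{equation}

\begin{definition}
A germ $G\in\widetilde{\O}_\bt$ is \textit{pure of exponent} $\psi\in\IQ_\bt$ if
$e^{-\psi}G$ is a unit of $\A_\bt$.
A $\Lambda$-submodule $\G\subset\widetilde{\O}$ on a band is
\textit{elementary of type} $\Phi_{n,h}$ if it is isomorphic to $\Lambda_n$ there, and
each stalk has a generator which is pure of some exponent in $\Phi_{n,h}$.
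We give it the pre-Stokes filtration
$\G_{\leqslant\varphi}\coloneqq\G\cap e^\varphi\A$.
\end{definition}

\begin{proposition}\label{criterion}
Let $(\Phi_p)_{p}$ be a finite family, with $\Phi_p=\Phi_{n_p,h_p}$, whose distinct members
form a good union $\Phi$. Let $\L$ be a sheaf of $\Lambda$-modules on $T$ with a
subsheaf $\L_\leqslant\subset\tau^{-1}\L$. Suppose that $T$ is covered by bands on
which $(\L,\L_\leqslant)$ is isomorphic to a direct sum $\bigoplus_p\G_p$, with $\G_p$
elementary of type $\Phi_p$. Then $(\L,\L_\leqslant)$ is a good Stokes filtered
quasi-local system with exponential factor $\Phi$.
\end{proposition}
\begin{proof}
Clearly $\L$ is a quasi-local system with a pre-Stokes filtration.
For a band $V$, the set $V\setminus T_{\R_\mp}$ is connected and meets $T_{\R_\pm}$.
Hence $\L^\pm$ corresponds on it to $\bigoplus_p\Lambda_{n_p}^\pm$, and $\L$ is
saturated by \eqref{pm}. We may now consider one summand $\G=\G_p$.
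Let $G$ be a pure generator of $\G_\bt$, of exponent $\psi$. Lemma \ref{order} gives
\begin{equation}\label{filt}
\G_{\leqslant\varphi}=\bigoplus_{k:\ \psi[k]\leqslant\varphi}\k\,q^kG
\qquad(\varphi\in\IQ_\bt).
\end{equation}
Thus $\gr_\varphi\G$ has dimension one for $\varphi\in\Phi_p$, and is zero otherwise.

(S1) Every pure $G'\in\G_\bt$ of exponent $\varphi$ has a non-zero class in
$\gr_\varphi\G$. Otherwise $G'$ would be a combination of the $q^kG$ with
$\psi[k]<\varphi$, and the unit $e^{-\varphi}G'$ would decay exponentially as $u\to0$
along a ray with $v$ fixed. Since purity is an open condition on $\bt$, pure germs
give local frames of $\gr\G$ on $\Phi_p$.

(S2) If $\G^\pm_\bt\neq\G_\bt$, then $\bt\in T_+\cup T_-$ and
$\G^\pm_\bt=(1-q^{m})\G_\bt$, where we choose $m\in\{n_p,-n_p\}$ so that $q^m\to0$.
So each of $\G_\bt$ and $\G^\pm_\bt$ has a pure generator $G'$.
The map $[q^kG']\mapsto q^kG'$ is the required isomorphism.

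(S3) The relations $\psi[k]\leqslant\psi[k+1]$ and $\psi[k]\leqslant\psi[k-1]$ cannot
both hold, so \eqref{filt} gives $\Gr_{\Phi_p}\G=\G$.
Next let $\varphi\in\Phi_j\neq\Phi_p$. By goodness, $\psi-\varphi=b(v)/u$ with
$|b(v)|\to\infty$. If $\Re(b/u)\leq0$ on a sector, then by varying $\arg u$ we get
$\Re(b/u)\leq-\epsilon|b/u|$ on a smaller one, for some $\epsilon>0$.
Hence the relation $\psi\leqslant\varphi$ is unaffected by adding multiples of
$2\pi\i/u$ to either side. By \eqref{filt}, $\G_{\leqslant\varphi}$ is then independent
of $\varphi\in\Phi_j$, and $\Gr_{\Phi_j}\G=0$.
Therefore $\Gr_{\Phi_j}\L$ is a sum of copies of $\Lambda_{n_j}$ on each of the bands,
and \eqref{pm} completes the proof.
\end{proof}

\section{De Rham cohomology groups}

\subsection{Geometric setting}\label{setting}
Let $X$ be a compact connected Riemann surface, and let $f,g$ be meromorphic functions
with $f$ non-constant and $g\neq0$. Put $P=f^{-1}(\infty)$ and $U=X\setminus P$.
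Let $E_0$ and $E_\infty$ be the sets of zeros and poles of $g$ in $U$, and put
$E=E_0\sqcup E_\infty$, $D=P\sqcup E$. As in \cite[\S5.2]{Sh}, we assume throughout that
\begin{quote}
the critical points of $f_{|U}$ are non-degenerate and lie outside $E$.
\end{quote}
Let $\Crit(f)$ be the set of these points, and $\Sigma\coloneqq\Crit(f)\sqcup E$.
For $p\in\Sigma$, let $n_p$ be the order of $g$ at $p$, and choose a coordinate $z$
centered at $p$ with
\[f=f(p)-z^2\quad(p\in\Crit(f)),\qquad f=f(p)-z\quad(p\in E).\]

Put $M^0\coloneqq H^0(X,\O_X(*P))$ and $M^1\coloneqq H^0(X,\Omega^1_X(E)(*P))$.
On the plane $S=\C^2$ with coordinates $(\lambda,\mu)$, define
\[\H_\dR\coloneqq\mathrm{Cok}\left[\O_S\otimes M^0
\xrightarrow{\ \nabla\ }\lambda^{-1}\O_S\otimes M^1\right],\qquad
\nabla\coloneqq d+\lambda^{-1}dF,\]
where $d$ acts along $X$. Since $U$ is affine, this is the direct image denoted by
$\H^1_{\dR,\bm0}$ in \cite[\S3.3, \S5.1]{Sh}. Its fiber at a point with
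$\lambda\neq0$ is $M^1/\nabla M^0$.

\subsection{A frame}
For $\omega\in M^1$, let $\omega(p)$ be the value at $p$ of $\omega/dz$ if
$p\in\Crit(f)$, and of $z\omega/dz$ if $p\in E$.
As $U$ is affine, there are $\omega_p\in M^1$ $(p\in\Sigma)$ with $\omega_p(p)=1$ and
$\omega_p(p')=0$ for $p'\neq p$.

\begin{lemma}\label{frame}
The classes $[\lambda^{-1}\omega_p]$ form a frame of $\H_\dR$ near the origin.
\end{lemma}
\begin{proof}
Let $W$ be the span of the $\omega_p$, let $(f)_\infty$ be the pole divisor of $f$, and put
\[M^0_m\coloneqq H^0(X,\O_X(mP)),\qquad
M^1_m\coloneqq H^0\bigl(X,\Omega^1_X(E+(f)_\infty+(m+1)P)\bigr).\]
Fix $m_0\geq0$ with $W\subset M^1_{m_0}$. For $m\geq m_0$, consider
\[L_m\colon M^0_m\oplus W\longrightarrow M^1_m,\qquad
(h,\omega)\mapsto h\,df+\omega+\lambda\,dh-\mu h\,g^{-1}dg.\]
As a section of $\Omega^1_X(E)$, the form $df$ has divisor $\Sigma-(f)_\infty-P$.
Division by $df$ therefore shows that every $L_m$ is bijective at $\lambda=\mu=0$.
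The induced map $M^0_{m+1}/M^0_m\to M^1_{m+1}/M^1_m$ does not depend on $(\lambda,\mu)$,
so it is always bijective. Hence all $L_m$ are invertible on the neighborhood
$\{\det L_{m_0}\neq0\}$ of the origin. Take the union over $m$.
\end{proof}

\section{Betti homology groups and period integrals}\label{Betti}

\subsection{Betti homology groups}\label{Betti def}
Let $\varpi\colon\widetilde{X}\to X$ be the real blowing up along $D$, and write
$\widetilde{H}=\varpi^{-1}(H)$ for $H\subset D$. The function $f$ extends to
$\widetilde{f}\colon\widetilde{X}\to\widetilde{\P}^1$, where $\widetilde{\P}^1$ is
$\C$ with a circle added at infinity. For $\lambda\neq0$, let $Z'_\lambda$ be the
closed half of this circle given by $\Re(\,\cdot\,/\lambda)\leq0$, and put
$Z_\lambda\coloneqq\widetilde{f}^{-1}(Z'_\lambda)$.
Thus $e^{-F/\lambda}$ decays rapidly along $\widetilde{P}\setminus Z_\lambda$.

The branches of $e^{-F/\lambda}$ differ by powers of $q=e^{2\pi\i\mu/\lambda}$.
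So $\K\coloneqq\Lambda e^{-F/\lambda}$ defines a local system of free $\Lambda$-modules
of rank one on $\{\lambda\neq0\}\times\widetilde{X}$. For $H\subset E$, let $\K_{H!}$
be its extension by zero from the complement of $Z_\lambda\cup\widetilde{H}$.
Let $\H_H$ be the first higher direct image of $\K_{H!}$ on
$\{\lambda\neq0\}\subset S$. This is the sheaf $\H^\Be_{1,H!}$ of \cite[\S4.2]{Sh},
where it is written as homology by resolving $\mathbb{Q}_{\widetilde{X}}[2]$ by chains.
By proper base change, its stalks are
\[H^1(\widetilde{X},Z_\lambda\cup\widetilde{H};\K).\]

Multiplying $f$, $\lambda$ and $\mu$ by $e^{-\i\phi}$ preserves $u$ and $F/\lambda$.
It carries along all our constructions and takes $V^\phi$ to $V^0$.
For all but finitely many $\phi$ modulo $2\pi$, it achieves that
\begin{equation}\label{generic}
\text{distinct elements of $f(\Sigma)$ have distinct imaginary parts.}
\end{equation}
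The corresponding bands cover $T$. It is therefore enough to assume \eqref{generic}
and to work where $\Re\lambda>0$, that is, over $V^0$. We do so from now on.

\subsection{Fixed paths}
For $p\in\Sigma$, consider the ray $r_p\coloneqq f(p)-[0,\infty]$ in $\widetilde{\P}^1$.
By \eqref{generic} it contains no other element of $f(\Sigma)$, and outside $f(\Sigma)$
the map $\widetilde{f}$ is a covering.
\begin{itemize}
\item If $p\in\Crit(f)$, two lifts of $r_p$ start at $p$. They form a path
$\delta_p$, which we orient so that $z$ increases near $p$.
\item If $p\in E$, one lift $\ell_p$ starts on the circle $\varpi^{-1}(p)$.
Let $\delta_p$ come in along $\ell_p$, go once around the circle with increasing
$\arg z$, and go out along $\ell_p$. In integrals we push the circle slightly into
$X\setminus D$.
\end{itemize}
The ends of $\delta_p$ lie in $Z_\lambda$ whenever $\Re\lambda>0$.
Fix a branch of $\log g$ along each $\delta_p$, and give $\ell_p$ the incoming branch.

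Let $\delta$ be a path with ends in $Z_\lambda\cup\widetilde{H}$, equipped with a branch of
$\log g$. Multiplication by $e^{F/\lambda}$ identifies $\delta^{-1}\K$ with $\Lambda$.
A germ $\fs$ of $\H_H$ then pulls back to an element
\[\<\fs,\delta\>\in H^1([0,1],\{0,1\};\Lambda)=\Lambda.\]
For the fixed paths above, it is locally constant in $(\lambda,\mu)$.
A turn around $p\in E$ multiplies $e^{F/\lambda}$ by $q^{-n_p}$, so
\begin{equation}\label{loop}
\<\fs,\delta_p\>=(q^{-n_p}-1)\<\fs,\ell_p\>\qquad(p\in H).
\end{equation}

\begin{lemma}\label{basis}
On $\{\Re\lambda>0\}$, the map $\fs\mapsto(\<\fs,\delta_p\>)_{p\in\Sigma}$ is an
isomorphism from $\H_H$ onto the constant sheaf
$\bigoplus_{p\notin H}\Lambda\oplus\bigoplus_{p\in H}(1-q^{n_p})\Lambda$.
\end{lemma}
\begin{proof}
We check this on stalks. Put $K'\coloneqq Z'_\lambda\cup\bigcup_pr_p$ and
$K\coloneqq Z_\lambda\cup\bigcup_p\delta_p$.
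The complement of $K'$ in $\widetilde{\P}^1$ is a simply connected surface whose
boundary is one open arc, hence a closed half plane. So
$\widetilde{X}\setminus\widetilde{f}^{-1}(K')$ is a disjoint union of closed half
planes. The set $\widetilde{f}^{-1}(K')\setminus K$ consists of the lifted rays
which start outside $\Sigma$, and is a disjoint union of copies of $[0,\infty)$.
These spaces have no cohomology with compact support. Hence
$H^*_c(\widetilde{X}\setminus K,\K)=0$, and
\[H^1(\widetilde{X},Z_\lambda\cup\widetilde{H};\K)\simeq
H^1_c\bigl(K\setminus(Z_\lambda\cup\widetilde{H}),\K\bigr).\]
The space on the right has one component for each $p\in\Sigma$.
For $p\in\Crit(f)$ it is the interior of $\delta_p$, and for $p\in H$ it is the
interior of $\ell_p$. For $p\in E\setminus H$ it is a circle with a tail $[0,\infty)$;
removing the tail does not change $H^*_c$, and leaves an open arc which $\delta_p$
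traverses once. Thus evaluation on $\delta_p$ $(p\notin H)$ and $\ell_p$ $(p\in H)$ is an
isomorphism onto $\Lambda^\Sigma$. Now apply \eqref{loop}.
\end{proof}

In particular, the $\H_H$ are local subsystems of $\H_\emptyset$.
We identify $B^*$ with $\{\lambda\mu\neq0\}$ by $(\lambda,\mu)=(uv,v)$.

\begin{definition}[{\cite[\S5.1]{Sh}}]
Consider the sections of $\H_\emptyset$ on $B^*$ whose germs lie in $\H_{E_\infty}$ where
$u\in\R_{>0}$, and in $\H_{E_0}$ where $u\in\R_{<0}$.
The boundary sheaf of this subsheaf is $\L^\Be$.
\end{definition}

\begin{corollary}\label{sum}
The map $\fs\mapsto(\<\fs,\delta_p\>)_p$ is an isomorphism
$\L^\Be\simeq\bigoplus_{p\in\Sigma}\Lambda_{n_p}$ on $V^0$.\qed
\end{corollary}

\subsection{Period integrals}
Let $\A^\mg_{\widetilde{X}}$ be the sheaf of holomorphic functions with moderate growth
along $\widetilde{D}$. It is standard (see \cite[Chapter 8]{Sabbah}) that
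\begin{equation}\label{push}
\mathbf{R}\varpi_*\A^\mg_{\widetilde{X}}=\O_X(*D).
\end{equation}
Fix $(u,v)\in B^*$ with $u\notin\R$, and let $\DR^\mg$ be the de Rham complex of
$\nabla$ with coefficients in $\A^\mg_{\widetilde{X}}$.
At $p\in E$, the leading term $-(k+n_p/u)z^{-k-1}dz$ of $\nabla z^{-k}$ is non-zero,
so allowing higher poles along $E$ does not change the cohomology.
By \eqref{push}, we get $M^1/\nabla M^0\simeq\mathbb{H}^1(\widetilde{X},\DR^\mg)$.

Sections of $\K_{\emptyset!}$ are flat and of moderate growth. The resulting map
$\K_{\emptyset!}\to\DR^\mg$ thus sends a germ $\fs$ of $\H_\emptyset$ to a class
$\mathrm{i}(\fs)\in M^1/\nabla M^0$. This is, fiber by fiber, the comparison map of
\cite[\S4.4, \S5.1]{Sh}.

\begin{definition}[{\cite[\S5.1]{Sh}}]\label{filtration}
For $\fs\in\L^\Be_\bt$, write $\mathrm{i}(\fs)=\sum_py_p(u,v)[\omega_p]$ on a sector at
$\bt$. Then $\fs\in\L^\Be_{\leqslant\varphi}$ means that $e^{-\varphi}y_p\in\A_\bt$ for
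all $p$.
\end{definition}

Here the $y_p$ are extended to real $u$ by continuity; we shall see in \eqref{matrix}
that they are holomorphic on the whole sector. By Lemma \ref{frame}, and since
$\lambda$ is a unit of $\A$, any frame of $\H_\dR$ at the origin gives the same filtration.

\begin{lemma}\label{de Rham}
If $u\notin\R$ and $\mathrm{i}(\fs)=[\omega]$, then
$\<\fs,\delta_p\>=\int_{\delta_p}e^{F/\lambda}\omega$.
\end{lemma}
\begin{proof}
Represent $\fs$ by a \v Cech cocycle $(\fs_{ij})$ on a sufficiently fine covering
$(W_i)$ of $\widetilde{X}$. The assumption means that there are functions $h_i$ of
moderate growth on $W_i$ with $\nabla h_i=\omega$ and $h_i-h_j=\fs_{ij}$.
(This fixes the sign convention for $\mathrm{i}$, which does not affect the filtration.)
Cut $\delta_p$ into arcs lying successively in $W_0,\dots,W_m$, say.
On the $i$-th arc, $e^{F/\lambda}\omega=d(e^{F/\lambda}h_i)$, and $e^{F/\lambda}$ decays
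rapidly at both ends of $\delta_p$. So the integral is the sum of the values of
$e^{F/\lambda}\fs_{i,i+1}$ at the cutting points, which is $\<\fs,\delta_p\>$.
\end{proof}

\section{Decomposition of the Stokes filtration}

\subsection{Normal forms}
\begin{lemma}\label{normal}
For $p\in\Sigma$, there are holomorphic germs $A_p(\mu)$ and $w(\mu,z)$ with
$A_p(0)=f(p)$ and $w(0,z)=0$ such that
\begin{align*}
F&=A_p(\mu)-t^2,&t&\coloneqq z+w&&(p\in\Crit(f)),\\
F&=A_p(\mu)-t-n_p\mu\log t,&t&\coloneqq ze^{w}&&(p\in E).
\end{align*}
Here $\log t=\log z+w$, and $\log z$ is real on $\ell_p$.
\end{lemma}
\begin{proof}
Write the chosen branch as $\log g=n_p\log z+l(z)$, with $l$ in the Banach algebra
$\mathcal{B}$ of bounded holomorphic functions on a small disc.
With $A_p=f(p)+\alpha$, the two equations become
\[2zw+w^2-\alpha-\mu l=0,\qquad z(e^w-1)+n_p\mu w-\alpha-\mu l=0.\]
Their left hand sides are holomorphic maps of
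$(\mu,w,\alpha)\in\C\times\mathcal{B}\times\C$ to $\mathcal{B}$ which vanish at the
origin. Their derivatives there with respect to $(w,\alpha)$ are $2zw-\alpha$ and
$zw-\alpha$. Both are isomorphisms $\mathcal{B}\times\C\to\mathcal{B}$, so the implicit
function theorem applies.
\end{proof}

For small $\mu$, the function $t$ is a coordinate near $p$. The zero $\nu_p(\mu)$ of $dF$
which tends to $p$ is given by $t=-n_p\mu$ in both cases.
Put $f_p\coloneqq f\circ\nu_p$ and $g_p\coloneqq g\circ\nu_p$, so that $g_p$ has order
$n_p$ at $\mu=0$. The determinations of $-F(\nu_p)/\lambda$ form the sheaf
\[\Phi_p\coloneqq\left[u^{-1}\left(\log g_p(v)-\frac{f_p(v)}{v}+2\pi\i\Z\right)\right].\]
It is of the form $\Phi_{n_p,h_p}$ with $h_p(0)=-f(p)$.

\subsection{The main theorem and its reduction to periods}
\begin{definition}[{\cite[\S5.2]{Sh}}]
A pair $(f,g)$ as in \S\ref{setting} is \textit{good} if, for $p,p'\in\Sigma$, the
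equalities $f(p)=f(p')$ and $n_p=n_{p'}$ imply $(f_p,g_p)=(f_{p'},g_{p'})$.
\end{definition}

In this case the distinct $\Phi_p$ clearly form a good union.

\begin{theorem}\label{main}
If $(f,g)$ is good, then $(\L^\Be,\L^\Be_\leqslant)$ is a good Stokes filtered
quasi-local system with exponential factor $\bigcup_{p\in\Sigma}\Phi_p$.
\end{theorem}

For $p\in E$, put $\sigma\coloneqq-n_p/u$. Then $\lambda\sigma=-n_p\mu$,
$e^{2\pi\i\sigma}=q^{-n_p}$, and $e^{F/\lambda}=e^{A_p/\lambda}e^{-t/\lambda}t^\sigma$.
Using the principal branch of $\log\lambda$, define the model periods
\[\Pi_p\coloneqq
\begin{cases}
e^{A_p/\lambda}\sqrt{\pi\lambda}&(p\in\Crit(f)),\\
e^{A_p/\lambda}(e^{2\pi\i\sigma}-1)\lambda^\sigma\Gamma(\sigma)&(p\in E).
\end{cases}\]
Let $p\in E$ and $\bt\in V^0$. Note that $\bt\in T(n_p)$ exactly when $\arg\sigma=0$ at $\bt$.
We put
\[\gamma\coloneqq\beta\lambda^\sigma\Gamma(\sigma),\qquad
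\beta\coloneqq\begin{cases}1&(\bt\in T(n_p)),\\
e^{2\pi\i\sigma}-1&(\bt\notin T(n_p)).\end{cases}\]
Recall Stirling's formula $\Gamma(s)\sim\sqrt{2\pi}\,s^{s-1/2}e^{-s}$, valid as
$s\to\infty$ with $|\arg s|\leq\pi-\epsilon$, and the reflection formula
$(e^{2\pi\i s}-1)\Gamma(s)=2\pi\i\,e^{\pi\i s}/\Gamma(1-s)$ (see \cite{Olver}).
They give
\begin{equation}\label{Stirling}
\gamma\sim\pm\sqrt{2\pi/\sigma}\,\exp\bigl(\sigma\log(-n_p\mu)-\sigma\bigr).
\end{equation}
Here $\log(-n_p\mu)=\log\lambda+\log\sigma$, where $\arg\sigma$ is near $0$ in the first
case and lies in $(0,2\pi)$ in the second.

\begin{lemma}\label{elementary}
The sheaf $\G_p\coloneqq\Lambda_{n_p}\cdot\Pi_p^{-1}$ on $V^0$ is elementary of type $\Phi_p$.
\end{lemma}
\begin{proof}
For $p\in\Crit(f)$ this is clear, since $A_p=F(\nu_p)$. For $p\in E$, the stalk at $\bt$
is generated by $e^{-A_p/\lambda}/\gamma$. By \eqref{Stirling}, this germ is holomorphic
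and pure of exponent $-A_p/\lambda+\sigma-\sigma\log(-n_p\mu)$.
The exponent is a value of $-F/\lambda$ at $t=-n_p\mu$.
\end{proof}

The following estimate will be proved in \S\ref{end}.

\begin{theorem}\label{periods}
Let $\bt\in V^0$, $p\in\Sigma$ and $\omega\in M^1$. Then the function
$\Pi_p^{-1}\int_{\delta_p}e^{F/\lambda}\omega$ is holomorphic on a sector at $\bt$, and
tends to $\omega(p)$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{periods} implies Theorem \ref{main}]
Let $\bt\in V^0$. The matrix
\[\Xi_{pp'}\coloneqq\Pi_p^{-1}\int_{\delta_p}e^{F/\lambda}\omega_{p'}\]
tends to the identity, so it is invertible over $\A_\bt$.
Let $\fs\in\L^\Be_\bt$ have coefficients $y_p$ as in Definition \ref{filtration}.
For $u\notin\R$, Lemma \ref{de Rham} gives
\begin{equation}\label{matrix}
(y_p)_p=\Xi^{-1}\bigl(\<\fs,\delta_p\>\,\Pi_p^{-1}\bigr)_p.
\end{equation}
By Corollary \ref{sum}, the map $\fs\mapsto(\<\fs,\delta_p\>\Pi_p^{-1})_p$ is an
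isomorphism $\L^\Be\simeq\bigoplus_p\G_p$ on $V^0$. In particular, the right hand side
of \eqref{matrix} is holomorphic on a sector. Moreover, \eqref{matrix} shows that all
$y_p$ lie in $e^\varphi\A_\bt$ if and only if all $\<\fs,\delta_p\>\Pi_p^{-1}$ do.
So the isomorphism identifies the filtrations.
By the rotation of \S\ref{Betti def}, we have such a decomposition on bands covering $T$.
Lemma \ref{elementary} and Proposition \ref{criterion} now give the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{periods}}\label{end}
On a sector at $\bt$ we have $\Re(1/\lambda)\geq\kappa/|\lambda|$ for some $\kappa>0$.
Call a function \textit{negligible} if it is $O(e^{-\epsilon/|\lambda|})$ for some
$\epsilon>0$. Since $1/|u|=|\mu|/|\lambda|$ and $\mu\to0$, a negligible function remains
so after multiplication by $e^{O(1/|u|)}$ or by a power of $\lambda$.
The same holds for multiplication by $1/\gamma$, by \eqref{Stirling} and
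$\mu\log\mu\to0$.

Fix $\rho\in(0,1)$ so small that, for small $\mu$, the coordinate $t$ of
Lemma \ref{normal} parametrizes a neighborhood of the disc $|t|\leq4\rho$.
Write $\omega=a\,dt$ if $p\in\Crit(f)$, and $\omega=a\,dt/t$ if $p\in E$.
Then $a$ is holomorphic in $(\mu,t)$, and
\begin{equation}\label{Cauchy}
a=\sum_{k\geq0}a_k(\mu)t^k,\qquad|a_k(\mu)|\leq C(4\rho)^{-k},\qquad a_0(0)=\omega(p).
\end{equation}

\subsubsection{Localization}
We define a path $I$ in the $t$-plane in three cases.
\begin{enumerate}
\item[(a)] If $p\in\Crit(f)$, let $I=[-\rho,\rho]$.
\item[(b)] If $p\in E$ and $\bt\notin T(n_p)$, let $I$ be the circle $|t|=\rho$, with
$\arg t$ going from $0$ to $2\pi$.
\item[(c)] If $p\in E$ and $\bt\in T(n_p)$, let $I=[0,\rho]$.
\end{enumerate}
In case (c) we may assume $\Re\sigma\geq1$. Then the integral over $\ell_p$ converges at
$p$, and $\int_{\delta_p}=(e^{2\pi\i\sigma}-1)\int_{\ell_p}$. We cancel this factor
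against the one in $\Pi_p$, and use $\ell_p$ in place of $\delta_p$.
The function to be studied is thus $\int e^{(F-A_p)/\lambda}\omega$, divided by
$\sqrt{\pi\lambda}$ in case (a) and by $\gamma$ in cases (b) and (c).
These denominators are holomorphic and have no zeros on a sector.

By Cauchy's theorem, we can replace the path by the union of $I$, the original tails
beyond $z=\pm\rho$, and segments of length $O(|\mu|)$ joining $t=\pm\rho$ to $z=\pm\rho$.
(The sign $-$ occurs only in case (a).)
On a tail we have $f=f(p)-x$ with $x\geq\rho^2$, $|\log g|\leq Cx$, and $\omega/dx$ of
polynomial growth. Since $A_p-f(p)=O(\mu)$, we get
\[|e^{(F-A_p)/\lambda}|\leq\exp\bigl(-(\kappa-C|\mu|)x/|\lambda|\bigr).\]
So the integral is holomorphic in $(u,v)$, and the tails contribute a negligible function.
So do the joining segments, on which $F-A_p$ is $-\rho^2+O(\mu)$ or $-\rho+O(\mu)$.
It remains to estimate the integral over $I$.

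\subsubsection{Around $\Crit(f)$}
Since $a-a_0=O(t)$ and $\int_\R|t|e^{-\kappa t^2/|\lambda|}dt=|\lambda|/\kappa$, we have
\[\int_Ie^{-t^2/\lambda}a\,dt=a_0(\mu)\sqrt{\pi\lambda}+O(|\lambda|).\]
This proves case (a).

\subsubsection{Around $E$}
In cases (b) and (c), the integral over $I$ is $\sum_ka_kJ_k$, where
\[J_k\coloneqq\int_Ie^{-t/\lambda}t^{\sigma+k-1}dt.\]
The integral formulas of Hankel and Euler for the gamma function say, respectively, that
\[J_0+\beta\int_\rho^\infty e^{-t/\lambda}t^{\sigma-1}dt=\gamma.\]
The second term is negligible, because $\beta=O(e^{C/|u|})$ and $|\log t|\leq Ct$ for
$t\geq\rho$. Hence $a_0J_0/\gamma\to\omega(p)$, and we must show that
$\sum_{k\geq1}a_kJ_k=o(\gamma)$.

Integration by parts gives
\[J_{k+1}=\lambda(\sigma+k)J_k-\rho^kb,\qquad
b\coloneqq\beta\lambda\rho^\sigma e^{-\rho/\lambda},\]
and $b$ is negligible. As $\lambda\sigma=-n_p\mu\to0$, we first obtain $J_1=o(\gamma)$.
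We may assume $|\lambda\sigma|\leq\rho$. For $1\leq k\leq\rho/|\lambda|$, we then have
\[\frac{|J_{k+1}|}{(2\rho)^{k}}\leq\frac{|J_k|}{(2\rho)^{k-1}}+\frac{|b|}{2^{k}},
\qquad\text{hence}\qquad|J_k|\leq(2\rho)^{k-1}(|J_1|+|b|).\]
Together with \eqref{Cauchy}, this yields
\[\sum_{1\leq k\leq\rho/|\lambda|}|a_kJ_k|\leq C(|J_1|+|b|)=o(\gamma).\]
For the remaining terms, use the trivial bound
$|J_k|\leq\rho^k\exp(\rho/|\lambda|+C/|u|)$, where $C$ is independent of $k$. It gives
\[\sum_{k>\rho/|\lambda|}|a_kJ_k|\leq C\,(e/4)^{\rho/|\lambda|}\,e^{C/|u|},\]
which is negligible because $e<4$. This proves Theorem \ref{periods}, and with it
Theorem \ref{main}.\qed

\begin{remark}
The filtered decomposition $\L^\Be\simeq\bigoplus_p\G_p$, and hence (S1) and (S2), hold
for every pair as in \S\ref{setting}. Goodness of $(f,g)$ was used only for (S3) and
for the goodness of the exponential factor.
\end{remark}

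\subsection{An example}
Let $X=\P^1$ with affine coordinate $x$, and $f=g=x$. Then $\Sigma=E_0=\{0\}$, $z=-x$ and
$\sigma=-1/u$. With the branch $\log g=\log z-\pi\i$, we have $t=z$ and $A_0=\pi\i\mu$.
The reflection formula gives
\[\Pi_0^{-1}=\frac{1}{2\pi\i u}\,(uv)^{1/u}\,\Gamma(1/u).\]
The sheaf $\G_0$ is generated by this function off $T_{\R_-}$, and by $1-q$ times it on
$T_{\R_-}$. Up to the unit $2\pi\i u$ of $\A$, we recover the sheaf $\L_\Gamma$ of
\cite[\S2.3]{Sh}.

\begin{thebibliography}{99}
\bibitem{BE} S.~Bloch and H.~Esnault, \textit{Homology for irregular connections},
J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 357--371.
\bibitem{DMR} P.~Deligne, B.~Malgrange and J.-P.~Ramis,
\textit{Singularit\'es irr\'eguli\`eres. Correspondance et documents},
Documents Math\'ematiques 5, Soc. Math. France, 2007.
\bibitem{KS} M.~Kontsevich and Y.~Soibelman,
\textit{Holomorphic Floer theory I: exponential integrals in finite and infinite
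dimensions}, arXiv:2402.07343.
\bibitem{Olver} F.~W.~J.~Olver, \textit{Asymptotics and special functions},
Academic Press, 1974.
\bibitem{Pham} F.~Pham, \textit{La descente des cols par les onglets de Lefschetz,
avec vues sur Gauss--Manin}, Ast\'erisque \textbf{130} (1985), 11--47.
\bibitem{Sabbah} C.~Sabbah, \textit{Introduction to Stokes structures},
Lecture Notes in Math. 2060, Springer, 2013.
\bibitem{Sh} Y.~Shamoto, \textit{Stokes filtered sheaves and differential-difference
modules}, arXiv:2007.10557.
\bibitem{Sh2} Y.~Shamoto, \textit{Stokes structure of mild difference modules},
arXiv:2212.10753.
\bibitem{Sh3} Y.~Shamoto, \textit{Stokes structure of wild difference modules},
arXiv:2604.04449.
\bibitem{Sh4} Y.~Shamoto, \textit{A Riemann--Hilbert correspondence for cohomology
theories of closed 1-forms}, arXiv:2604.17722.
\bibitem{Temme1} N.~M.~Temme, \textit{Uniform asymptotic expansions of Laplace
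integrals}, Analysis \textbf{3} (1983), 221--249.
\bibitem{Temme2} N.~M.~Temme, \textit{Laplace type integrals: transformation to standard
form and uniform asymptotic expansions}, Quart. Appl. Math. \textbf{43} (1985), 103--123.
\end{thebibliography}

\end{document}
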